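\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\supp}{\operatorname{supp}}

\title[$L^p$-parabolicity and the $L^q$-Liouville property]{$L^p$-parabolicity and the $L^q$-Liouville property: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Grigor'yan, Pessoa and Setti that a Riemannian manifold is $L^p$-parabolic if and only if its non-negative superharmonic functions in $L^q$ are constant, where $1/p+1/q=1$. One argument covers all $1\le p\le\infty$. It uses the minimum principle, Tonelli's theorem and the converse of H\"older's inequality, and it estimates the capacity from both sides by the $L^q$-norm of a single smooth potential. The same potential gives a short proof of the integral volume condition for $L^p$-parabolicity conjectured by these authors.
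\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A connected Riemannian manifold $M$ is \emph{parabolic} if it has no finite positive Green function. By a classical theorem, this happens exactly when all non-negative superharmonic functions on $M$ are constant, and also exactly when compact sets have zero harmonic capacity \cite[Thm.~5.1]{G99}.

A weaker requirement is the \emph{$L^q$-Liouville property}, which asks only that the non-negative superharmonic functions in $L^q(M)$ be constant. A.~Grigor'yan, L.~F.~Pessoa and A.~G.~Setti \cite{GPS} found its capacitary counterpart. Let $g$ be the minimal positive Green function, let $G$ be the integral operator with kernel $g$, and let $\mu$ be the Riemannian measure. For a compact set $K$ they consider
\begin{equation}\label{Cp}
C_p(K)=\inf\Big\{\int_M f^p\,d\mu \colon f\ge0,\ Gf\ge1 \text{ on } K\Big\},\qquad 1\le p<\infty,
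\end{equation}
and, with $\mathcal M^+(K)$ the set of non-negative Radon measures on $K$,
\begin{equation}\label{Cinf}
C_\infty(K)=\sup\big\{\nu(K)\colon \nu\in\mathcal M^+(K),\ \|G\nu\|_{1}\le1\big\}.
\end{equation}
Their main theorem \cite[Thms.~3.11 and 4.2]{GPS} states that, for conjugate exponents $p,q\in[1,\infty]$, the capacity $C_p$ vanishes if and only if $M$ has the $L^q$-Liouville property.

The proof in \cite{GPS} first uses the Harnack inequality to relate the Liouville property to the integrability of $g^q$ and to a nonlinear Green operator. It then passes to capacities through subadditivity and a dual representation of $C_p$, which comes from the minimax theorem. The case $p=1$ relies on three further theorems comparing different capacities, and $p=\infty$ is treated separately. For $1<p<\infty$, L.~Hao and Y.~Sun \cite{HS} proved a version on graphs, also using the minimax theorem and subadditivity. L.~Liu, Y.~Sun and S.~Wu \cite{LSW} extended the result to mixed norms on product manifolds, developing the corresponding capacity theory.

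The purpose of this note is to prove the theorem without these tools. Take $0\le\varphi\in C_c^\infty(M)$ with $\varphi\ge1$ on $K$, and put $w=G\varphi$. By the minimum principle, every positive superharmonic function lies above a positive multiple of $w$. So the $L^q$-Liouville property just means that $w\notin L^q(M)$. The same comparison, applied to the functions $g(x,\cdot)$ with $x\in K$, gives
\begin{equation}\label{key}
\mu(K)\inf_K Gf\ \le\ \int_M fw\,d\mu\ \le\ A\inf_K Gf\qquad\text{for all } f\ge0,
\end{equation}
with $A$ independent of $f$. Thus the constraint in \eqref{Cp} amounts, up to constants, to a single linear inequality for $f$. Taking the supremum in \eqref{key} over $\|f\|_p\le1$ shows, when $\mu(K)>0$, that $C_p(K)=0$ exactly when $w\notin L^q(M)$. This is the whole proof (see Theorem \ref{main}).

The ingredients are classical. The comparison is an elementary case of the domination principle. Its analogue for $g(x,\cdot)$ is used in \cite[Prop.~3.2]{GPS}, and closely related estimates in Euclidean domains can be found in \cite[Lem.~3.1]{FV}. The left inequality in \eqref{key} already appears in the proof of \cite[Thm.~3.11]{GPS}; for convolution kernels compare \cite[Sect.~2.6]{AH}. The right inequality is of the same type as the Morel--Oswald estimate \cite[Lem.~3.2]{BC}. Our contribution is the observation that one comparison with $w$ decides both properties, for all exponents at once.

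As a complement, we show that on a complete manifold the volume condition of \cite[Conj.~5.6]{GPS} forces $w\notin L^q(M)$ (see Theorem \ref{volume}). This condition is closely related to one conjectured in \cite{GSV} for the inequality $\Delta u+u^q\le0$. On graphs, the corresponding lower bound for the Green function was obtained in \cite{GHHS} by flow decomposition, and integral volume criteria for such inequalities on manifolds are the subject of \cite{QS}. In view of these works we claim no priority for the criterion itself.

Section \ref{s2} recalls the standard facts about $g$ and writes \eqref{Cp} and \eqref{Cinf} in a common form. The main theorem is proved in Section \ref{s3}. In Section \ref{s4} we recover the Green function criteria of \cite{GPS} and treat sets of measure zero when $p=\infty$. Section \ref{s5} contains the volume condition. No result of \cite{GPS} is used in the proofs.

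\section{The Green kernel and the $L^p$-capacity}\label{s2}

Throughout, $M$ is connected and without boundary, but not necessarily complete. The exponents $p,q\in[1,\infty]$ are conjugate, and $\|\cdot\|_p$ is the norm of $L^p(M,\mu)$. Superharmonic functions are lower semicontinuous and may take the value $+\infty$. We write
\[
G\nu(x)=\int_M g(x,y)\,d\nu(y),\qquad Gf=G(f\mu).
\]

\begin{definition}
The manifold $M$ is \emph{$L^p$-parabolic} if $C_p(K)=0$ for every compact set $K\subset M$.
\end{definition}

If $M$ is parabolic, then $g\equiv\infty$ and all the capacities vanish. All the Liouville properties hold too, by the classical theorem quoted above. As in \cite{GPS}, we therefore assume from now on that $M$ is non-parabolic, and in particular non-compact.

Fix an exhaustion $\{U_n\}$ of $M$ by pre-compact domains with smooth boundary. Let $g_n$ be the Dirichlet Green function of $U_n$, so that $g_n\nearrow g$. We use the following textbook facts (see \cite[Sect.~4]{G99} and \cite[Chs.~8 and 13]{G09}).
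\begin{itemize}
\item[(a)] The kernel $g\colon M\times M\to(0,\infty]$ is symmetric and lower semicontinuous. The function $g(x,\cdot)$ is superharmonic on $M$ and harmonic off $x$.
\item[(b)] If $0\le\varphi\in C_c^\infty(M)$, then $w=G\varphi$ is smooth and $-\Delta w=\varphi$. It is the increasing limit of the solutions $w_n\in C^\infty(\overline U_n)$ of
\[
-\Delta w_n=\varphi\ \text{ in } U_n,\qquad w_n=0\ \text{ on }\partial U_n .
\]
\item[(c)] (Minimum principle.) Let $u\ge0$ be superharmonic on $M$. Then either $u\equiv0$ or $u>0$ everywhere. If $D$ is a pre-compact open set, $h\in C(\overline D)$ is harmonic in $D$, and $h\le u$ on $\partial D$, then $h\le u$ in $D$.
\end{itemize}

To treat all exponents together, put $c_p=C_p^{1/p}$ for $p<\infty$ and $c_\infty=C_\infty$. With the convention $1/0=\infty$, the definitions can be restated as follows.

\begin{lemma}\label{restate}
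For every non-empty compact set $K$ and every $1\le p\le\infty$,
\begin{equation}\label{supinf}
\frac1{c_p(K)}=\sup\Big\{\inf_K Gf\colon f\ge0,\ \|f\|_p\le1\Big\}.
\end{equation}
\end{lemma}

\begin{proof}
For $p<\infty$ this is \eqref{Cp} after rescaling $f$: there is an $f$ with $\|f\|_p\le1$ and $Gf\ge t>0$ on $K$ if and only if there is one with $\|f\|_p\le1/t$ and $Gf\ge1$ on $K$.

For $p=\infty$ the right hand side equals $\inf_K G1$. By Tonelli's theorem,
\[
\|G\nu\|_1=\int_K G1\,d\nu\ge\nu(K)\inf_K G1,
\]
so $C_\infty(K)\le1/\inf_KG1$. The measures $\delta_x/G1(x)$, $x\in K$, give the opposite inequality.
\end{proof}

The case $p=\infty$ of this computation is also in \cite[Thm.~4.2]{GPS}.

\section{Equivalence of $L^p$-parabolicity and the $L^q$-Liouville property}\label{s3}

In this section and the next, $0\le\varphi\in C^\infty_c(M)$ is not identically zero, and
\[
w=G\varphi,\qquad S=\supp\varphi,\qquad a=\max_S w .
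\]

\begin{lemma}\label{comparison}
If $u\ge0$ is superharmonic on $M$ and $u\ge b>0$ on $S$, then $w\le (a/b)\,u$ on $M$.
\end{lemma}

\begin{proof}
Let $n$ be so large that $S\subset U_n$. The inequality $w_n\le(a/b)\,u$ holds on $S$, where $w_n\le a$, and on $\partial U_n$, where $w_n=0$. Since $w_n$ is harmonic in $U_n\setminus S$, it holds in all of $U_n$ by (c). Now let $n\to\infty$.
\end{proof}

\begin{theorem}\label{main}
Let $1\le p\le\infty$. The following assertions are equivalent.
\begin{itemize}
\item[i)] $M$ is $L^p$-parabolic.
\item[ii)] $C_p(K)=0$ for some compact set $K$ with $\mu(K)>0$.
\item[iii)] $M$ has the $L^q$-Liouville property.
\item[iv)] $G\varphi\notin L^q(M)$ for some/every non-zero $0\le\varphi\in C_c^\infty(M)$.
\end{itemize}
Moreover, if $K$ is a non-empty compact set and $\varphi\ge1$ on $K$, then
\begin{equation}\label{twosided}
\frac{\mu(K)}{\|w\|_q}\le c_p(K)\le\frac{A}{\|w\|_q},\qquad\text{where}\quad A=\frac{a}{\min_{S\times S}g}.
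\end{equation}
\end{theorem}

\begin{proof}
Fix any $\varphi$. If $w\in L^q(M)$, then iii) fails, because $w$ is positive, superharmonic and non-constant by (b). Conversely, let $u\in L^q(M)$ be a non-constant, non-negative superharmonic function. Being positive and lower semicontinuous, $u$ has a positive lower bound on $S$, so $w\in L^q(M)$ by Lemma \ref{comparison}. This proves iii) $\Leftrightarrow$ iv).

Now let $\varphi\ge1$ on $K$. By (a), $\min_{S\times S}g>0$. Lemma \ref{comparison} with $u=g(x,\cdot)$ gives
\[
w\le A\,g(x,\cdot)\quad\text{on } M,\qquad\text{for every } x\in K .
\]
Hence, for every measurable $f\ge0$, by the symmetry of $g$ and Tonelli's theorem,
\[
\mu(K)\inf_K Gf\le\int_M\varphi\,Gf\,d\mu=\int_M fw\,d\mu\le A\inf_K Gf .
\]
Take the supremum over all $f\ge0$ with $\|f\|_p\le1$. By the converse of H\"older's inequality, the supremum of $\int_M fw\,d\mu$ is $\|w\|_q$, whether finite or not. By \eqref{supinf}, that of $\inf_KGf$ is $1/c_p(K)$. This proves \eqref{twosided}.

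Every compact set $K$ admits such a $\varphi$. So the upper bound in \eqref{twosided} gives iv) $\Rightarrow$ i), and the lower bound gives ii) $\Rightarrow$ iv). Finally, i) $\Rightarrow$ ii) is trivial.
\end{proof}

The closure of a non-empty pre-compact open set has positive measure, so Theorem \ref{main} contains the ``some/every'' statement of \cite[Thm.~3.11]{GPS}.

\begin{corollary}
A manifold is $L^1$-parabolic if and only if it is parabolic. An $L^p$-parabolic manifold is $L^s$-parabolic for all $p\le s\le\infty$.
\end{corollary}

\begin{proof}
Both claims are clear for parabolic manifolds. On a non-parabolic manifold, Lemma \ref{comparison} with $u\equiv1$ gives $w\le a$. Thus iv) fails for $q=\infty$. Also, $w\notin L^q(M)$ implies $w\notin L^r(M)$ for $1\le r\le q$.
\end{proof}

\begin{remark}
Apart from homogeneity, the proof of Theorem \ref{main} uses only one property of the two norms, namely
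\[
\|w\|_q=\sup\Big\{\int_M fw\,d\mu\colon f\ge0,\ \|f\|_p\le1\Big\}\qquad\text{for } w\ge0 .
\]
Mixed Lebesgue norms satisfy the same formula \cite{BP}. The proof therefore gives, without change, the equivalence of mixed parabolicity and the mixed Liouville property established in \cite{LSW}.
\end{remark}

\section{Green function criteria and the $L^1$-Liouville property}\label{s4}

The other characterizations in \cite[Thm.~3.6]{GPS} were not needed above. They follow from one more application of the minimum principle.

\begin{proposition}\label{green}
Let $1\le q<\infty$, let $x\in M$, and let $D$ be a pre-compact open neighborhood of $x$. Each of the conditions
\[
\int_{M\setminus D}g(x,y)^q\,d\mu(y)=\infty,\qquad\qquad G(w^{q-1})(x)=\infty
\]
is equivalent to the $L^q$-Liouville property. In particular, neither depends on the choice of $x$, $D$ or $\varphi$.
\end{proposition}

\begin{proof}
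By Lemma \ref{comparison}, $w\le C\,g(x,\cdot)$ on $M$ for some constant $C$. Enlarge $C$ so that $g(x,\cdot)\le Cw$ on the compact set $\partial D$. For large $n$, the function $g_n(x,\cdot)\le g(x,\cdot)$ is harmonic in $U_n\setminus\overline D$ and vanishes on $\partial U_n$. By (c) it is at most $Cw$ in $U_n\setminus D$. Letting $n\to\infty$ we obtain $g(x,\cdot)\le Cw$ on $M\setminus D$.

The three functions $w^q$, $g(x,\cdot)\,w^{q-1}$ and $g(x,\cdot)^q$ are therefore comparable on $M\setminus D$. The first two are integrable on $D$, since $w$ is bounded and $g(x,\cdot)$ is locally integrable by (b). The claim now follows from Theorem \ref{main}.
\end{proof}

When $p=\infty$, the restriction $\mu(K)>0$ in Theorem \ref{main} can be dropped.

\begin{corollary}
The $L^1$-Liouville property holds if and only if $C_\infty(K)=0$ for some/every non-empty compact set $K$.
\end{corollary}

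\begin{proof}
By Proposition \ref{green} with $q=1$, the function $G1$ is identically infinite if the $L^1$-Liouville property holds, and everywhere finite otherwise. By Lemma \ref{restate}, $C_\infty(K)=1/\inf_KG1$.
\end{proof}

\section{A volume condition for $L^p$-parabolicity}\label{s5}

Suppose now that $M$ is complete. Fix $o\in M$, and let $V(r)$ be the volume of the ball $B_r=B_r(o)$. The next statement is \cite[Conj.~5.6]{GPS}, which is verified there for non-negative Ricci curvature and for model manifolds. Its proof uses two classical test functions: a distance cut-off and a negative power of the solution.

\begin{theorem}\label{volume}
Let $M$ be complete and let $1<p<\infty$. If
\begin{equation}\label{vol}
\int^\infty r\left(\int_r^\infty\frac{t\,dt}{V(t)}\right)^{\frac1{p-1}}dr=\infty,
\end{equation}
then $M$ is $L^p$-parabolic.
\end{theorem}

\begin{proof}
We may assume that $M$ is non-parabolic. Choose $0\le\varphi\in C_c^\infty(B_1)$ with $\int_M\varphi\,d\mu=1$, and let $w=G\varphi$. Below, $c$ and $C$ are positive constants depending only on $p$.

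Let $r\ge1$ and $T=B_{2r}\setminus B_r$, and take $n$ with $\overline B_{2r}\subset U_n$. Test the equation $-\Delta w_n=\varphi$ first with $\min\{1,(2-d(o,\cdot)/r)_+\}$, and then with $\tau^{1-q}-(w_n+\tau)^{1-q}$, where $\tau>0$. Both functions vanish on $\partial U_n$. We obtain
\[
r\le\int_T|\nabla w_n|\,d\mu,\qquad
(q-1)\int_{U_n}\frac{|\nabla w_n|^2}{(w_n+\tau)^q}\,d\mu\le\tau^{1-q}.
\]
In particular $\mu(T)>0$. By the Cauchy--Schwarz inequality and $w_n\le w$,
\[
r^2\le\frac{\tau^{1-q}}{q-1}\int_T(w+\tau)^q\,d\mu .
\]
Choose $\tau$ so that $\tau^qV(2r)=\int_Tw^q\,d\mu$. The last integral is then at most $2^q\tau^qV(2r)$, so $\tau\ge c\,r^2/V(2r)$. That is,
\begin{equation}\label{annulus}
\int_{B_{2r}\setminus B_r}w^q\,d\mu\ge c\,\frac{r^{2q}}{V(2r)^{q-1}} .
\end{equation}

Put $\theta=q-1=1/(p-1)$ and $\alpha_j=4^j/V(2^j)$. Summing \eqref{annulus} over $r=2^{j-1}$, $j\ge1$, gives
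\[
\sum_{j\ge1}4^j\alpha_j^\theta\le C\|w\|_q^q .
\]
To compare this sum with \eqref{vol}, let $\Sigma_k=\sum_{j\ge k}2^{j-k}\alpha_j^\theta$. For $j\ge k$ we have $\alpha_j\le2^{-(j-k)/\theta}\Sigma_k^{1/\theta}$, whence $\big(\sum_{j\ge k}\alpha_j\big)^\theta\le C\Sigma_k$. Splitting both integrals into dyadic intervals and using the monotonicity of $V$, we find
\[
\int_2^\infty r\left(\int_r^\infty\frac{t\,dt}{V(t)}\right)^{\theta}dr
\le C\sum_{k\ge1}4^k\Sigma_k
=C\sum_{j\ge1}2^j\alpha_j^\theta\sum_{k=1}^j2^k
\le2C\sum_{j\ge1}4^j\alpha_j^\theta .
\]
Thus \eqref{vol} implies $w\notin L^q(M)$, and Theorem \ref{main} applies.
\end{proof}

\begin{remark}
Condition \eqref{vol} holds if $V(r)\le Cr^{2p}(\log r)^{p-1}$ for large $r$. Hence Theorem \ref{volume} contains \cite[Thm.~5.1]{GPS}, which assumes $V(r)\le Cr^{2p}/\log r$ and $1<p\le2$. By \cite[Ex.~5.10]{GPS}, the exponent $p-1$ of the logarithm cannot be increased.
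\end{remark}

\end{document}
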